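\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{A short proof of Ozeki's bound on torsion of abelian varieties
with values in a field of $p$-power roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field and let $M$ be generated over $K$ by the $p$-power
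roots of its elements. Ozeki proved that, for CM abelian varieties $A$ over $K$,
the order of $A(M)_{\tors}$ is bounded in terms of $K$ and $\dim A$.
We give a short proof which uses neither $p$-adic Hodge theory nor class field
theory. Its main step is an estimate for valuations of points of a formal group.
With one more lemma, the proof extends to all abelian varieties with potentially
good reduction.
\end{abstract}

\section{Introduction}

Fix a prime $p$, a finite extension $K$ of $\Q_p$, and a $g$-dimensional abelian
variety $A$ over $K$. The group $A(K)_{\tors}$ is finite by Mattuck \cite{Mat}.
When $A$ has potentially good reduction, more is known. The order of
$A(K)_{\tors}$ is then bounded in terms of $K$ and $g$ (see Clark and Xarles
\cite{CX}), and the torsion stays finite over certain infinite extensions.
Imai \cite{Im} proved this for $K(\mu_{p^\infty})$. Kubo and Taguchi \cite{KT}
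proved it for the larger field $K(\sqrt[p^\infty]{K})$, generated by all
$x\in\overline K$ with $x^{p^n}\in K$ for some $n$.

\begin{question}
Can the torsion over these fields be bounded independently of $A$?
\end{question}

\noindent
Ozeki answered this in the case of complex multiplication (CM). We understand CM
in the wide sense: $\mathrm{End}_{\overline K}(A)\otimes\Q$ contains a
commutative semisimple $\Q$-algebra of dimension $2g$.

\begin{theorem}[{\cite[Theorem 1]{Oz1}}]
\label{Main}
For every $p$-adic field $K$ and every integer $g>0$ there is a constant $C(K,g)$
such that all $g$-dimensional CM abelian varieties $A$ over $K$ satisfy
$$
\sharp A\bigl(K(\sqrt[p^\infty]{K})\bigr)_{\tors}<C(K,g).
$$
\end{theorem}

We know of two proofs, the original one and Ozeki's refinement \cite{Oz2} with an
explicit constant. Both split the $p$-adic Tate module into characters, describe
these by local class field theory and the theory of crystalline representations,
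and then construct a Galois element at which no character is too close to $1$.

The purpose of this paper is to give a proof which needs none of these steps.
As in \cite{Oz1}, the problem reduces to the cyclotomic extension. There, the
\'etale and multiplicative parts of the $p$-divisible group of $A$ are controlled
by counting points over a finite field. For the remaining part, of height $h$
say, we compare two rates of growth. A point of order $p^n$ defined over a
$\Z_p$-extension has degree at most about $p^n$, because its Galois group is
cyclic. On the other hand, multiplication by $p^h$ on the special fiber factors
through the $(h+1)$-st iterate of Frobenius, and this forces a ramification index
of at least about $p^{n(1+1/h)}$. Hence $n$ is bounded.

Ozeki asks, at the end of \cite{Oz1} and in the introduction of \cite{Oz2},
whether the CM assumption can be removed. The comparison above does not use it,
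and one further lemma gives the following.

\begin{theorem}
\label{General}
Theorem \ref{Main} holds, with a possibly larger constant, for all
$g$-dimensional abelian varieties over $K$ with potentially good reduction.
\end{theorem}

The global consequence drawn in \cite{Oz1} extends accordingly. Let $\Q_{\le d}$
be the compositum of the number fields of degree at most $d$. Every embedding into
$\overline{\Q}_p$ sends it into one $p$-adic field, the compositum of the
extensions of $\Q_p$ of degree at most $d$. Theorem \ref{General} for that field
yields:

\begin{corollary}
Let $A$ be a $g$-dimensional abelian variety over $\Q_{\le d}$ with potentially
good reduction at some place above $p$. Then the order of
$A\bigl(\Q_{\le d}(\sqrt[p^\infty]{\Q_{\le d}})\bigr)_{\tors}$ is bounded in terms
of $d$, $g$ and $p$.
\end{corollary}

We are not aware of an earlier proof of Theorem \ref{General}. The closest result
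without CM that we know is due to Ozeki and Yoshida \cite{OY}, who work with
ramification index less than $p-1$. For instance, they determine
$A(K(\mu_{p^\infty}))_{\tors}$ in terms of $A(K)_{\tors}$ and the reduction of the
dual of $A$ when $p$ is odd, $K/\Q_p$ is unramified and $A$ has good reduction.

Several of our ingredients come from earlier work. The initial enlargement of
$K$, and the use of the reductions of $A$ and its dual, follow \cite{Oz1}.
Lemma \ref{Kummer} and the commutator argument based on it are from
\cite[Section 2]{KT}. It is a classical idea that torsion points of formal groups
have small valuation and so force ramification; see \cite{Se}, \cite{LR} in
dimension one and \cite{IMZ} in higher dimension. A bound for the degree of a
torsion point in a $\Z_p$-extension is used for elliptic curves in
\cite[Section 2]{CDKN}. Finiteness of the $p$-power torsion over ramified
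$\Z_p$-extensions is proved for supersingular reduction in \cite{Le}.

\vspace{5mm}
\noindent
{\bf Notation :}
We write $d_K$, $e_K$ and $\cO_K$ for the degree over $\Q_p$, the absolute
ramification index and the ring of integers of a $p$-adic field $K$.
An algebraic extension $L$ of $K$ has absolute Galois group $G_L$ and residue
field $\F_L$. For a $p$-divisible group $\cG$ over $\cO_K$, we write $\cG^D$ for
its Cartier dual and put $\cG(L):=\bigcup_n\cG[p^n](L)$. Thus $\cG(L)$ consists of
torsion points only. A bar over a group scheme denotes its special fiber.

\section{Proof}

\subsection{Some preliminary results}

We use the following basic facts on $p$-divisible groups over $\cO_K$ or $\F_K$
(see \cite[Section 2]{Ta} and \cite[Chapter II]{De}).
\begin{itemize}
\item[(a)] There is an exact sequence $0\to\cG^0\to\cG\to\cG^{\et}\to0$ with
$\cG^0$ connected and $\cG^{\et}$ \'etale. Cartier duality is exact, and the dual
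of an \'etale group is connected. Dual abelian schemes have dual $p$-divisible
groups.
\item[(b)] Taking $p$-power torsion is an equivalence from commutative formal Lie
groups on which $p$ is an isogeny to connected $p$-divisible groups.
\item[(c)] Over $\F_K$, the Frobenius $F$ and the Verschiebung $V$ are exchanged
by duality, and their iterates satisfy $V^iF^i=p^i$.
\end{itemize}

The next lemma is the main step of the paper.

\begin{lemma}
\label{Key}
Let $\cB$ be a $p$-divisible group of height $h$ over $\cO_K$ such that $\cB$ and
$\cB^D$ are connected. Assume that $G_K$ acts trivially on
$\cB[p](\overline K)$. Then, for any $\Z_p$-extension $L/K$, the group $\cB(L)$ is
killed by $p^{(h+1)e_K}$. In particular, $\sharp\cB(L)\le p^{h(h+1)e_K}$.
\end{lemma}

\begin{proof}
We may assume $h>0$. Put $e=e_K$, and let $v$ be the valuation of $\overline K$
with $v(K^\times)=\Z$. By (b), we view $\cB$ as a formal group with coordinates
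$X=(X_1,\dots,X_m)$. A point $y\in\cB(\overline K)$ is then a tuple $(y_i)$ in the
maximal ideal of its field of definition $K(y)$. We put $v(y):=\min_iv(y_i)>0$.

Since $[p](X)=pX+(\text{terms of degree}\ge2)$, we have
\begin{equation}
\label{one}
v([p]y)\ge v(y)+1\qquad\text{if } v(y)\ge1.
\end{equation}
If $y\ne0$ and $v(y)>e$, the linear term dominates and
$v([p^j]y)=v(y)+je<\infty$ for all $j$. This is impossible for a torsion point,
so
\begin{equation}
\label{two}
y=0\qquad\text{if } v(y)>e.
\end{equation}

Next we look at the special fiber. The affine algebra of $\overline{\cB}{}^D[p]$
is local of dimension $p^h$ over $\F_K$, so the $p^h$-th power of its maximal
ideal is zero. Thus $F^h$ kills $\overline{\cB}{}^D[p]$. Dually,
$V^h\colon\overline{\cB}{}^{(p^h)}\to\overline{\cB}$ kills the kernel of $p$, and
so $V^h=u\circ p$ for some homomorphism $u$. On $\overline{\cB}$ we obtain
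$$
p^h=V^hF^h=u\circ p\circ F^h=uV\circ F^{h+1}.
$$
Hence, modulo the maximal ideal of $\cO_K$, the components of $[p^h](X)$ are power
series in $X_1^{p^{h+1}},\dots,X_m^{p^{h+1}}$ without constant term. This gives
\begin{equation}
\label{three}
v([p^h]y)\ge\min\{p^{h+1}v(y),\,1\}.
\end{equation}

Now put $n=(h+1)e$ and let $x\in\cB(L)$ be killed by $p^{n+1}$. Each
$\gamma\in G_K$ acts on the Tate module of $\cB$ by a matrix congruent to $1$
modulo $p$. So $\gamma^{p^n}$ is congruent to $1$ modulo $p^{n+1}$, and it fixes
$x$. The extension $K(x)/K$ is cyclic, being contained in $L$. Therefore
$[K(x):K]\le p^n$, and
$$
v(x)\ge p^{-n}=p^{-(h+1)e}.
$$
Applying \eqref{three} $e$ times, we get $v([p^{he}]x)\ge1$. Applying \eqref{one}
$e$ times, we get $v([p^{n}]x)\ge e+1$. So $[p^n]x=0$ by \eqref{two}.
Thus $\cB(L)$ has no element of order $p^{n+1}$, and it is contained in the group
$\cB[p^n](\overline K)$ of order $p^{hn}$.
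\end{proof}

We deduce a uniform version of Imai's theorem.

\begin{proposition}
\label{Cyc}
Let $A$ be a $g$-dimensional abelian variety over $K$ with good reduction. Assume
that $\mu_{2p}\subset K$ and $A[p]\subset A(K)$. Then
$$
\sharp A(K(\mu_{p^\infty}))_{\tors}\le p^{2g(2g+1)e_K}\,(1+p^{d_K/2})^{4g}.
$$
\end{proposition}

\begin{proof}
Put $L=K(\mu_{p^\infty})$. This is a $\Z_p$-extension of $K$, since
$\mu_{2p}\subset K$. It has degree at most $d_K$ over $\Q_p(\mu_{p^\infty})$,
whose residue field is $\F_p$, so $\sharp\F_L\le p^{d_K}$. By the Weil bound, the
reductions $\overline A$ and $\overline{A^\vee}$ of $A$ and its dual each have at
most $w:=(1+p^{d_K/2})^{2g}$ points over $\F_L$.

Let $\cG$ be the $p$-divisible group of the abelian scheme over $\cO_K$ extending
$A$. The reduction map $A(L)_{\tors}\to\overline A(\F_L)$ has kernel $\cG^0(L)$.
Let $\cE$ be the \'etale quotient of $(\cG^0)^D$. Dualizing the
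connected-\'etale sequence of $(\cG^0)^D$, we get an exact sequence
$$
0\to\cE^D\to\cG^0\to\cB\to0
$$
with $\cB^D$ connected. Consequently,
\begin{equation}
\label{product}
\sharp A(L)_{\tors}\le w\cdot\sharp\cE^D(L)\cdot\sharp\cB(L).
\end{equation}
As a quotient of $\cG^0$, the group $\cB$ is connected of height at most $2g$, and
$\cB[p](\overline K)$ is a subquotient of $A[p]$. So Lemma \ref{Key} gives
$\sharp\cB(L)\le p^{2g(2g+1)e_K}$.

It remains to show $\sharp\cE^D(L)\le w$. The kernel $(\cG^{\et})^D$ of
$\cG^D\to(\cG^0)^D$ is connected. Hence $\cE$ is also the \'etale quotient of
$\cG^D$, the $p$-divisible group of $A^\vee$, and
$\cE(L)=\overline{A^\vee}(\F_L)[p^\infty]$. The action of $G_L$ on the finite group
$U=\cE[p^n](\overline K)$ is unramified, so it is generated by one automorphism
$\phi$. We have $\cE^D[p^n](\overline K)=\mathrm{Hom}(U,\mu_{p^n})$ and
$\mu_{p^n}\subset L$. Therefore
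$$
\sharp\cE^D[p^n](L)=\sharp\,\mathrm{coker}(\phi-1\mid U)
=\sharp\ker(\phi-1\mid U)=\sharp\cE[p^n](L)\le w
$$
for every $n$. The proposition now follows from \eqref{product}.
\end{proof}

Finally we recall the structure of the Galois group of the field of $p$-power
roots. From now on we put
$$
M:=K(\sqrt[p^\infty]{K}),\qquad H:=\Gal(M/K(\mu_{p^\infty})).
$$

\begin{lemma}
\label{Kummer}
{\rm (1)} The group $H$ is a finitely generated $\Z_p$-module. For each integer
$N>0$, the fixed field of $H^N=\{\tau^N\mid\tau\in H\}$ equals
$K_N(\mu_{p^\infty})$ for some finite extension $K_N$ of $K$.

\noindent
{\rm (2)} There are $\sigma\in\Gal(M/K)$ and an integer $a>1$ such that
$\sigma\tau\sigma^{-1}=\tau^a$ for all $\tau\in H$.
\end{lemma}

\begin{proof}
Kummer theory embeds $H$, compatibly with the action of $\Gal(M/K)$, as a closed
subgroup of $\varprojlim_n\mathrm{Hom}(K^\times,\mu_{p^n})\simeq\Z_p(1)^{d_K+1}$.
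Hence $H^N$ is open in $H$. Its fixed field is generated over $K(\mu_{p^\infty})$
by one element $\theta$, and we take $K_N=K(\theta)$. For (2), the image of the
cyclotomic character of $\Gal(M/K)$ is open in $\Z_p^\times$, so it contains an
integer $a>1$. Take for $\sigma$ a preimage of $a$.
\end{proof}

\subsection{Proof of the main theorem}

We need three standard results on an abelian variety $A$ over a $p$-adic field
$K$.
\begin{itemize}
\item[(d)] If $A[m]\subset A(K)$ for some $m\ge3$, then all endomorphisms of
$A_{\overline K}$ are defined over $K$ \cite{Si}.
\item[(e)] If $G_K$ has abelian image on $V_\ell(A)$ for some $\ell\ne p$, then
$A$ has potentially good reduction \cite[Section 2, Corollary 1]{ST}.
\item[(f)] If $A$ has potentially good reduction and $A[m]\subset A(K)$ for some
$m\ge3$ prime to $p$, then $A$ has good reduction
\cite[Section 2, Corollary 2]{ST}.
\end{itemize}

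\begin{proof}[Proof of Theorem \ref{Main}]
The degree of $K(\mu_{2p},A[12p])$ over $K$ is bounded in terms of $p$ and $g$, and
$K$ has finitely many extensions of bounded degree. Their compositum depends only
on $K$ and $g$, and replacing $K$ by it only enlarges $M$. So it is enough to treat
pairs $(K,A)$ satisfying
\begin{itemize}
\item[(H)] $\mu_{2p}\subset K$ and $A[12p]\subset A(K)$.
\end{itemize}

Let $E\subset\mathrm{End}_{\overline K}(A)\otimes\Q$ be commutative semisimple of
dimension $2g$. For each prime $\ell$, the module $V_\ell(A)$ is faithful over
$E\otimes\Q_\ell$ and has the same dimension, so it is free of rank one. By (d),
$G_K$ acts on it through $(E\otimes\Q_\ell)^\times$. Thus $G_K$ acts on
$A(\overline K)_{\tors}$ through an abelian group. By (e) and (f), with $m=3$ or
$4$, the variety $A$ has good reduction.

Let $\sigma$ and $a$ be as in Lemma \ref{Kummer}. For every $\tau\in H$, the element
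$\tau^{a-1}=\sigma\tau\sigma^{-1}\tau^{-1}$ is a commutator, and so it acts
trivially on $A(M)_{\tors}$. Hence
$$
A(M)_{\tors}=A(K_{a-1}(\mu_{p^\infty}))_{\tors}.
$$
The field $K_{a-1}$ does not depend on $A$. Proposition \ref{Cyc} over $K_{a-1}$
gives the required bound.
\end{proof}

\subsection{The case of potentially good reduction}

Without CM, we replace the commutator argument by the following lemma. It is a
version for torsion modules of \cite[Lemma 2.2]{KT}, which Kubo and Taguchi credit
to Yasuda. The underlying idea is that of Grothendieck's quasi-unipotence theorem
\cite[Appendix]{ST}.

\begin{lemma}
\label{Unip}
There are positive integers $N$ and $c$, depending only on $K$ and $g$, such that
every $g$-dimensional abelian variety $A$ over $K$ satisfies
$$
\sharp A(M)[n]\le\bigl(\sharp A(K_N(\mu_{p^\infty}))[n]\bigr)^c
\qquad\text{for all } n\ge1.
$$
\end{lemma}

\begin{proof}
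Take $\sigma$ and $a$ as in Lemma \ref{Kummer}, and put
$$
N=\prod_{0\le i<j\le2g}(a^j-a^i),\qquad r=g(2g+1).
$$
The group $\Gal(M/K)$ acts on $W=A(M)[n]$. Let $R\subset\mathrm{End}(W)$ be the
commutative ring generated by the image of $H$. We claim that $(\tau^N-1)^r=0$ in
$R$ for every $\tau\in H$.

Lift $\tau$ to $G_K$, and let $f$ be the characteristic polynomial of the lift on
$A[n]\simeq(\Z/n\Z)^{2g}$. Then $f(\tau)=0$ in $R$ by the Cayley--Hamilton theorem.
Conjugating by $\sigma^i$, we see that $t_i:=\tau^{a^i}$ also satisfies $f(t_i)=0$.
So the Vandermonde matrix $(t_i^{\,j})_{0\le i,j\le2g}$ kills the vector of
coefficients of $f$, whose last entry is $1$. Multiplying by the adjugate matrix,
we find $\prod_{i<j}(t_j-t_i)=0$. Each of the $r$ factors
$t_j-t_i=t_i(\tau^{a^j-a^i}-1)$ divides $\tau^N-1$ in $R$, and the claim follows.

If an endomorphism $u$ of a finite abelian group $U$ satisfies $u^r=0$, then
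$\sharp U\le(\sharp\ker u)^r$. Let $\tau_1,\dots,\tau_s$ be topological generators
of $H$. We apply this inequality successively to $\tau_1^N-1,\dots,\tau_s^N-1$, each
acting on the common kernel in $W$ of the preceding ones. The common kernel of all
of them is the group of $H^N$-invariants, which is $A(K_N(\mu_{p^\infty}))[n]$.
This proves the lemma with $c=r^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
As before, we may assume (H). Then $A$ has good reduction by (f).
Proposition \ref{Cyc} over $K_N$ and Lemma \ref{Unip} bound $\sharp A(M)[n]$
independently of $A$ and $n$. The same bound holds for $\sharp A(M)_{\tors}$.
\end{proof}

\begin{remark}
(1) Some condition on the reduction is necessary in Theorem \ref{General}. The
$p$-power torsion of a Tate curve $\overline K{}^\times/q^{\Z}$ is generated by
$\mu_{p^\infty}$ and the $p$-power roots of $q$, so all of it is defined over $M$.

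\noindent
(2) Our constants can be computed from the proofs. However, the enlargement of $K$
used to obtain (H) is wasteful, and we do not claim to improve the explicit bound
of \cite{Oz2} in the CM case.
\end{remark}

\end{document}
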